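\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathbb J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Modes of a partially hinged plate at all energies]{Stability and instability of the modes of a partially hinged plate at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple modes of a nonlocal plate equation which models the deck of a bridge. For the longitudinal modes seen on bridges, perturbed by any other mode, we find the exact number of energies at which linear stability is lost or regained. For every other simple mode we do the same for all but finitely many perturbing modes. In each two-mode system, linear and orbital stability turn out to be equivalent outside a finite set of energies. For the full equation, every simple mode is torsionally unstable on an open dense set of energies, although the linearly stable energies have density one at zero unless a specific resonance occurs. Our results also prove two conjectures of Battisti, Berchio, Ferrero and Gazzola on the extensible beam.
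\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=(0,\pi)\times(-l,l)$ represent the deck of a bridge, hinged to the ground at $x=0$ and $x=\pi$ and free along its two sides. Without damping and external loads, the model of Berger \cite{berger} for the vertical displacement $U$ is
\begin{equation}\label{plate}
\left\{\begin{array}{rl}
U_{tt}+\Delta^2U+\big(P-S\int_\Omega U_x^2\big)U_{xx}=0&\text{in }\Omega,\\
U=U_{xx}=0&\text{on }\{0,\pi\}\times[-l,l],\\
U_{yy}+\sigma U_{xx}=U_{yyy}+(2-\sigma)U_{xxy}=0&\text{on }[0,\pi]\times\{-l,l\}.
\end{array}\right.
\end{equation}
Here $P$ is the prestress, $S>0$ weighs the stretching, and $\sigma\in(0,\frac12)$ is the Poisson ratio. Problem \eqref{plate} has time-periodic solutions with a single Fourier component, called simple modes. The question, motivated by the collapse of the Tacoma Narrows Bridge, is for which energies a simple mode with $m$ half-waves along the deck excites a second mode, possibly torsional, with $n$ half-waves.

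Ferreira, Gazzola and Moreira dos Santos \cite{FGM} studied the two ends of the energy scale. Put $\tau_j=j(j+1)/2$. Building on the work of Cazenave and Weissler \cite{CW} on strings, they proved that for large energy the mode is linearly stable if $n^2/m^2\in(\tau_{2j},\tau_{2j+1})$ and linearly unstable if $n^2/m^2\in(\tau_{2j+1},\tau_{2j+2})$. They also gave a sufficient condition for stability at small energy. For the modes observed at Tacoma both results give stability, and the torsional instability at intermediate energies was found only numerically.

The same ordinary differential equations govern the extensible beam. There, Battisti, Berchio, Ferrero and Gazzola \cite[Section 3.2]{BBFG} conjectured that instability does occur at intermediate energies. They also conjectured the behavior for large energy in the limit cases $n^2/m^2=\tau_j$. For the beam without prestress, Gasparetto and Gazzola \cite[Section 4.2]{GG} proved stability at all energies if $n<m$. For $n>m$ they obtained stability regions from a criterion of Burdina and tabulated the \emph{minimum} number of resonance lines crossed as the energy grows. Marchionna and Panizzi \cite{MP} estimated the width of each resonance tongue at small energy and related the vanishing of tongues to a theorem of Ince on the Lam\'e equation. Orbital stability in two-mode systems of Kirchhoff type was proved by Ghisi and Gobbino \cite{GhGo} for small energy and, for some nonlinearities, by Ghisi \cite{Gh} for large energy. For the damped and forced plate we refer to \cite{BGM}.

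Our first purpose is to describe the whole range of energies. Theorem \ref{th:count} gives the \emph{exact} number of changes of stability. The new ingredient is that each resonance curve is crossed at most once, and transversally. This needs an assumption on the pair of modes, which always holds when the first mode is the lowest one with $m$ half-waves, and also for the beam. Theorem \ref{th:general} treats arbitrary pairs, including the resonant and limit cases left out in \cite{FGM}.

Our second purpose is to go beyond the linear analysis of one pair. Theorem \ref{th:orbital} shows that linear and orbital stability in the two-mode system agree for all but finitely many energies. Theorem \ref{th:dense} deals with all the perturbing modes together. It was observed in \cite{FGM} that every simple mode is linearly unstable when its energy is large. We prove that it is torsionally unstable on an open dense set of energies, so that no bound on the energy ensures stability.

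The modes are recalled in Section \ref{sec:modes}. The results are stated in Section \ref{sec:results}, compared with the experiments of \cite{FGM} in Section \ref{sec:numerics}, and proved in Sections \ref{sec:curves}--\ref{sec:dense}.

\section{Longitudinal and torsional modes}\label{sec:modes}

We use the following facts from \cite{FG} and \cite[Sections 2--4]{FGM}. The buckling problem $\Delta^2w+\Lambda w_{xx}=0$, with the boundary conditions of \eqref{plate}, has a complete orthogonal system of eigenfunctions
\[
w_{mi}(x,y)=\varphi_{m,i}(y)\sin(mx),\qquad m,i\in\N=\{1,2,\dots\},
\]
which we normalize in $L^2(\Omega)$. The eigenvalues $\Lambda_{m,i}$ are positive, and only finitely many lie in any bounded set. The $w_{mi}$ are also the eigenfunctions of $\Delta^2$, with eigenvalues $m^2\Lambda_{m,i}$. Each $\varphi_{m,i}$ is even or odd, and $w_{mi}$ is accordingly called \emph{longitudinal} or \emph{torsional}. For each $m$ there are infinitely many of both kinds. We number them so that $\Lambda_{m,1}<\Lambda_{m,2}\le\cdots$. Then $w_{m1}$ is longitudinal, and the $w_{m1}$ describe the longitudinal oscillations seen on bridges.

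The span of two eigenfunctions is invariant for \eqref{plate}. Indeed, $U=\varphi(t)w_{mi}+\psi(t)w_{nk}$ is a solution exactly when
\begin{equation}\label{system}
\left\{\begin{array}{l}
\varphi''+m^2\big[\Lambda_{m,i}-P+S(m^2\varphi^2+n^2\psi^2)\big]\varphi=0,\\[3pt]
\psi''+n^2\big[\Lambda_{n,k}-P+S(m^2\varphi^2+n^2\psi^2)\big]\psi=0.
\end{array}\right.
\end{equation}
This system conserves the energy
\[
E=\tfrac12\big[\varphi'^2+\psi'^2+m^2(\Lambda_{m,i}-P)\varphi^2+n^2(\Lambda_{n,k}-P)\psi^2\big]+\tfrac S4(m^2\varphi^2+n^2\psi^2)^2 .
\]
If $P<\Lambda_{m,i}$, then for each $E>0$ there is, up to time translation, one solution with $\psi\equiv0$. It is periodic and is called the \emph{$(m,i)$-simple mode} of energy $E$.

\section{Stability of the simple modes}\label{sec:results}

Linearizing the second equation of \eqref{system} at the simple mode gives the Hill equation
\begin{equation}\label{hill}
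\xi''+n^2\big[\Lambda_{n,k}-P+Sm^2\varphi(t)^2\big]\xi=0 .
\end{equation}

\begin{definition}[Stability]
The $(m,i)$-simple mode of energy $E$ is $(n,k)$ \emph{linearly stable} if all the solutions of \eqref{hill} are bounded. It is $(n,k)$ \emph{exponentially unstable} if \eqref{hill} has a Floquet multiplier of modulus greater than $1$. In the remaining case some solution grows linearly, and we call $E$ a \emph{threshold}. The mode is $(n,k)$ \emph{orbitally stable} if the solutions of \eqref{system} stay for all times in any given neighborhood of its orbit in $\mathbb R^4$, provided that they start close enough to this orbit.
\end{definition}

Everything depends on the squared ratios of the spatial and of the linear time frequencies,
\[
\gamma=\frac{n^2}{m^2},\qquad\omega=\frac{n^2(\Lambda_{n,k}-P)}{m^2(\Lambda_{m,i}-P)} .
\]
We assume that
\begin{equation}\label{standing}
P<\min\{\Lambda_{m,i},\Lambda_{n,k}\},\qquad(\gamma,\omega)\ne(1,1).
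\end{equation}
The first condition is the one in \cite{FGM}. The second only says that $(n,\Lambda_{n,k})\neq(m,\Lambda_{m,i})$. Since $\gamma$ is the square of a rational number, $\gamma\ne3$ and $2\gamma\neq3N^2$ for all $N\in\N$. The values $\tau_L$ which $\gamma$ can take are $\tau_1=1$, $\tau_8=36$, $\tau_{49}=1225,\dots$

We attach two integers to the pair of modes. The \emph{initial index} is
\[
J_0=\begin{cases}
2\lfloor\sqrt\omega\rfloor&\text{if }\sqrt\omega\notin\N,\\
2N-2&\text{if }\sqrt\omega=N\in\N,\ N\ge2,\ 2\gamma<3N^2,\\
2N&\text{if }\sqrt\omega=N\in\N,\ N\ge2,\ 2\gamma>3N^2,\\
0,\ 1,\ 2&\text{if }\omega=1\text{ and, respectively, }\gamma<1,\ 1<\gamma<3,\ \gamma>3,
\end{cases}
\]
with one exception: if $\gamma=\tau_L$ and this number exceeds $2L$, we set $J_0=2L$.

Next, let $\vartheta''+\vartheta^3=0$, $\vartheta(0)=1$, $\vartheta'(0)=0$. By Lemma \ref{lem:ends} below, the equation $\zeta''+\tau_L\vartheta^2\zeta=0$ has, up to a factor, one nontrivial solution $\zeta_L$ with the period of $\vartheta$, and $\zeta_L$ is a polynomial in $\vartheta$ and $\vartheta'$. Integrating over a period, we put
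\begin{equation}\label{omegaL}
\omega_L=\frac14+\Big(2\tau_L-\frac34\Big)\frac{\int\vartheta^4\zeta_L^2}{\int\zeta_L^2}.
\end{equation}
For instance $\omega_1=1$ and $\omega_8=132/13$. The \emph{final index} is
\[
J_\infty=\begin{cases}
j&\text{if }\tau_j<\gamma<\tau_{j+1},\ j\ge0,\\
L&\text{if }\gamma=\tau_L,\ \omega>\omega_L,\\
L-1&\text{if }\gamma=\tau_L,\ \omega<\omega_L.
\end{cases}
\]

Our main result reads as follows.

\begin{theorem}[Stability/instability at all energies]\label{th:count}
Assume \eqref{standing} and at least one of the conditions
\begin{equation}\label{H}
n\le2m,\qquad\Lambda_{n,k}\ge\Lambda_{m,i},\qquad\omega\le1 .
\end{equation}
Then $J_\infty$ is defined, and there are exactly $M=|J_0-J_\infty|$ thresholds $E_1<\dots<E_M$. Put $E_0=0$ and $E_{M+1}=\infty$. For $E\in(E_s,E_{s+1})$, the $(m,i)$-simple mode is
\begin{enumerate}[i)]
\item $(n,k)$ linearly stable if $J_0+s$ is even;
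\item $(n,k)$ exponentially unstable if $J_0+s$ is odd.
\end{enumerate}
If $i=1$, then \eqref{H} holds for all $(n,k)$. For any $(m,i)$, it holds for all but finitely many $(n,k)$.
\end{theorem}

The case relevant for bridges has a simple form.

\begin{corollary}[Perturbations with fewer waves]\label{cor:bridge}
Assume \eqref{standing} and $n<m$. The energies at which the $(m,i)$-simple mode is not $(n,k)$ linearly stable form exactly $\lceil\sqrt\omega\,\rceil-1$ disjoint compact intervals of positive length.
\end{corollary}

The two-mode system of the beam in \cite{BBFG,GG} is \eqref{system} with $S=1$ and with $m^2,n^2$ in place of $\Lambda_{m,i},\Lambda_{n,k}$. Then \eqref{H} always holds. We obtain the exact number of instability intervals and, in particular, the two conjectures mentioned in the introduction.

\begin{corollary}[The extensible beam]\label{cor:beam}
For the beam with $0\le P<m^2<n^2$, the $m$-th mode behaves as follows with respect to the $n$-th mode.
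\begin{enumerate}[i)]
\item If $\gamma\in(\tau_{2j},\tau_{2j+1})$, it is linearly unstable on exactly $J_0/2-j\ge1$ compact intervals of energies.
\item If $\gamma=\tau_L$, then for large energy it is exponentially unstable if $L$ is odd and linearly stable if $L$ is even.
\end{enumerate}
\end{corollary}

Without \eqref{H} we still have the following statement.

\begin{theorem}[Arbitrary pairs of modes]\label{th:general}
Assume \eqref{standing}. There are finitely many thresholds. On each of the open intervals into which they divide $(0,\infty)$, the $(m,i)$-simple mode is either always $(n,k)$ linearly stable or always $(n,k)$ exponentially unstable. Moreover:
\begin{enumerate}[i)]
\item If $\omega=1$ and $1<\gamma<3$, the mode is exponentially unstable for all $E>0$. In all the other cases it is linearly stable for small $E$.
\item If $(\gamma,\omega)\ne(\tau_L,\omega_L)$ for all $L$, there are at least $|J_0-J_\infty|$ thresholds, and for large $E$ the mode is linearly stable if and only if $J_\infty$ is even.
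\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
Theorem \ref{th:count} is false without some restriction on $(\gamma,\omega)$. If $\gamma=9$ and $\omega$ is slightly smaller than $4$, then $|J_0-J_\infty|=1$ but there are at least three thresholds; see Section \ref{sec:linear}. We do not determine their exact number when \eqref{H} fails, nor which behavior prevails for large energy when $(\gamma,\omega)=(\tau_L,\omega_L)$.
\end{remark}

We now turn to the nonlinear system.

\begin{theorem}[Orbital stability]\label{th:orbital}
Assume \eqref{standing}. An $(n,k)$ exponentially unstable mode is not $(n,k)$ orbitally stable. For all but finitely many $E>0$, the $(m,i)$-simple mode is $(n,k)$ orbitally stable if and only if it is $(n,k)$ linearly stable.
\end{theorem}

Finally, we let $(n,k)$ vary. The answer then depends on whether sets of energies are measured by category or by Lebesgue measure.

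\begin{theorem}[All the perturbing modes together]\label{th:dense}
Let $P<\Lambda_{1,1}$ and fix $(m,i)$.
\begin{enumerate}[i)]
\item Fix $n$ with $n^2/m^2\notin\{\tau_1,\tau_2,\dots\}$. The energies at which the $(m,i)$-simple mode is $(n,k)$ exponentially unstable for some torsional $w_{nk}$ form an open dense subset of $(0,\infty)$. At these energies the mode is an orbitally unstable solution of \eqref{plate}. For a residual set of energies there are infinitely many such $k$.
\item For almost every $E>0$, the mode is $(n,k)$ linearly stable for all but finitely many $(n,k)$.
\item Suppose that no $(n,k)\ne(m,i)$ has $\omega=1$ and $1\le\gamma<3$, which is automatic if $i=1$. Let $\mathcal S$ be the set of energies at which the mode is $(n,k)$ linearly stable for all $(n,k)\ne(m,i)$. Then $\mathcal S$ is nowhere dense, and for every $s>0$
\[
\big|(0,E)\setminus\mathcal S\big|=O(E^s)\qquad\text{as }E\to0 .
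\]
\end{enumerate}
\end{theorem}

\section{Comparison with the numerical experiments}\label{sec:numerics}

The experiments in \cite[Section 5]{FGM} use $l=\pi/150$, $\sigma=0.2$ and $P=0.48$. The modes $(m,1)$ with $3\le m\le10$ are perturbed by the lowest torsional mode with $n=2$, whose eigenvalue is about $10946.5$. With the approximate eigenvalues of \cite{FGM}, Corollary \ref{cor:bridge} gives the following table. (The value $6.64$ printed there for $m=3$ should be $8.64$; compare \cite{BGM}.)

\begin{center}\small
\begin{tabular}{lcccccccc}
\hline
$m$&3&4&5&6&7&8&9&10\\ \hline
$\Lambda_{m,1}$&8.64&15.36&24.00&34.57&47.06&61.48&77.82&96.09\\
$\sqrt\omega$&24.4&13.6&8.63&5.97&4.38&3.35&2.64&2.14\\
instability intervals&24&13&8&5&4&3&2&2\\ \hline
\end{tabular}
\end{center}

One interval for each $m$ was reported in \cite{FGM}. If the roles are reversed, so that the torsional mode is perturbed by $(n,1)$, then $\omega<1$ and $J_0=0$. For $n=3,\dots,10$, Theorem \ref{th:count} gives $1,2,3,3,4,5,5,6$ thresholds, hence $0,1,1,1,2,2,2,3$ bounded instability intervals. These are exactly the numbers of bounded intervals detected in \cite{FGM}. No numerical value is used in the proofs below.

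\section{The resonance curves}\label{sec:curves}

Let $\mu=\Lambda_{m,i}-P$ and let $\alpha$ be the amplitude of the simple mode of energy $E$, so that $\mu+Sm^2\alpha^2=\sqrt{\mu^2+4SE}$. Put
\begin{equation}\label{a}
a=1-\frac{\mu}{\sqrt{\mu^2+4SE}},\qquad\kappa^2=m^2\sqrt{\mu^2+4SE}.
\end{equation}
The map $E\mapsto a$ is an increasing diffeomorphism of $[0,\infty)$ onto $[0,1)$. Writing $\varphi(t)=\alpha W(\kappa t)$ and $\psi(t)=\frac mn\alpha Z(\kappa t)$, we turn \eqref{system} into
\begin{equation}\label{scaled}
\left\{\begin{array}{l}
W''+(1-a)W+a(W^2+Z^2)W=0,\\[3pt]
Z''+(1-a)\omega Z+\gamma a(W^2+Z^2)Z=0.
\end{array}\right.
\end{equation}
This system makes sense for all $a\in[0,1]$. Except in Section \ref{sec:orbital}, $W$ denotes its solution with $Z\equiv0$, $W(0)=1$, $W'(0)=0$. We set
\[
u=W^2,\quad v=1-u,\quad D=1-\frac{av}2,\quad p=\sqrt D,\quad\chi=\frac{auv}{2D},\quad\phi=-\frac v{4D}.
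\]
Then $W'^2=vD$, so that $W=\cos\theta$ with $\theta'=p$, $\theta(0)=0$. The period of $u$ is $T=\int_0^\pi d\theta/p\in[\pi,\sqrt2\pi]$. We have
\begin{equation}\label{bounds}
\max\{\tfrac12,u\}\le D\le1,\qquad0\le\chi\le\tfrac v2,
\end{equation}
and differentiation gives
\begin{equation}\label{calc}
u'^2=4uvD,\quad u''=2D(1-2u+\chi),\quad\phi'=\frac{u'}{4D^2},\quad\phi''=\frac{1-2u-3\chi}{2D}.
\end{equation}

Equation \eqref{hill} becomes the case $h=(1-a)\omega$ of
\begin{equation}\label{lame}
z''+Qz=0,\qquad Q=h+\gamma au .
\end{equation}
In the rest of this section, $\gamma$ and $\omega$ are arbitrary positive numbers.

We recall some Floquet theory for even coefficients \cite[Chapters 1, 2]{MW}. Let $h_0<h_1\le h_2<h_3\le h_4<\cdots$ be the values of $h$ for which \eqref{lame} has a nontrivial $2T$-periodic solution. They depend on $a$ and $\gamma$, but not on $\omega$. The pair $h_{2N-1},h_{2N}$ consists of a Neumann and a Dirichlet eigenvalue on $(0,T)$. The corresponding eigenfunctions are respectively even and odd, satisfy $z(t+T)=(-1)^Nz(t)$, and have $N$ zeros in $[0,T)$. We always use these eigenfunctions, with $\int_0^Tz^2=1$, and unmarked integrals are over $t\in(0,T)$. By comparison, $h_0\le0$ and
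\begin{equation}\label{rough}
(N\pi/T)^2-\gamma\le h_{2N-1}\le h_{2N}\le(N\pi/T)^2 .
\end{equation}
For $h>h_0$, all the solutions of \eqref{lame} are bounded unless $h$ lies in an interval $[h_{2N-1},h_{2N}]$ of positive length. There is exponential growth in the interior of such an interval and linear growth at its endpoints.

Since $W$ is the Jacobi function $\mathrm{cn}$ of modulus $\sqrt{a/2}$, equation \eqref{lame} is Lam\'e's equation of degree $\ell>0$, where $\ell(\ell+1)=2\gamma$. Ince's coexistence theorem (\cite{Ince}; see also \cite[Chapter 7]{MW} and \cite[\S29.3]{DLMF}) takes the following form.

\begin{proposition}[Ince]\label{prop:ince}
Let $0<a\le1$ and $N\in\N$. Then $h_{2N-1}=h_{2N}$ if and only if $\gamma=\tau_L$ for some $L\in\N$ with $L<N$.
\end{proposition}

In the variable $\theta$, equation \eqref{lame} reads $(pz_\theta)_\theta+Qz/p=0$ on the fixed interval $(0,\pi)$. Its Neumann and Dirichlet eigenvalues are simple, hence analytic in $a$ near $[0,1]$. By Proposition \ref{prop:ince}, the two members of a pair either coincide identically or never meet for $a\in(0,1]$. Therefore the functions
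\[
\delta_j(a)=h_j(a)-(1-a)\omega,\qquad j\ge1,
\]
are analytic on the closed interval $[0,1]$, and the parity of the eigenfunction of $h_j$ can be taken independent of $a$. Our task is to count their zeros.

\begin{lemma}\label{lem:identity}
Let $a\in[0,1]$ be a zero of $\delta_j$ and let $z$ be the eigenfunction of $h_j(a)$. Then
\begin{equation}\label{identities}
\delta_j'(a)=\int\frac F{2D}\,z^2,\qquad\int Vz^2=0,
\end{equation}
where, with $\beta=(2-a)/(2D)\in[\frac12,1]$,
\begin{align*}
F&=\omega(1+u)-2\gamma u+\tfrac12(1-2u-3\chi),\\
V&=\Big(Q-\frac{D+\beta}2\Big)(1-2u)+\Big(2\gamma D-Q+\frac{3\beta-D}2\Big)\chi .
\end{align*}
\end{lemma}

\begin{proof}
At fixed $\theta$, the function $u=\cos^2\theta$ does not depend on $a$, and $\partial_ap=\phi p$. The usual formula for the derivative of a simple eigenvalue, applied to the form $\int_0^\pi(pz_\theta^2-Qz^2/p)\,d\theta$, gives
\begin{equation}\label{HF}
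h_j'(a)=\int\big[\phi\,(z'^2+Qz^2)-\gamma uz^2\big].
\end{equation}
By \eqref{lame}, $\int\phi z'^2=\int(\phi Q+\frac12\phi'')z^2$. Since $h=(1-a)\omega$, we have
\[
2D\,(\omega+2\phi Q-\gamma u)=\omega(1+u)-2\gamma u .
\]
Together with \eqref{calc}, this proves the first identity.

The square of a solution satisfies the classical equation $(z^2)'''+4Q(z^2)'+2Q'z^2=0$. Hence $\int(\frac12f'''+2Qf'+Q'f)z^2=0$ for every smooth $T$-periodic $f$. We choose $f=u'/(4D)$. By \eqref{calc},
\begin{gather*}
f'=\tfrac12(1-2u-\chi)=-\tfrac u2-(2-a)\phi,\qquad Q'f=2\gamma D\chi,\\
f'''=-D(1-2u+\chi)-\beta(1-2u-3\chi),
\end{gather*}
so that $\frac12f'''+2Qf'+Q'f=V$.
\end{proof}

The next three lemmas give the sign of $\delta_j'$ at the zeros of $\delta_j$.

\begin{lemma}\label{lem:high}
If $\omega\ge\max\{\gamma,4\}$, then $\delta_j'>0$ at every zero of $\delta_j$ in $[0,1]$.
\end{lemma}

\begin{proof}
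From $u+v=1$ and $\chi\le v/2$ we obtain
\begin{equation}\label{Flower}
F\ge(\omega-\tfrac14)v+2(\omega-\gamma-\tfrac14)u .
\end{equation}
If $\gamma\le\omega-\frac12$, then $F>0$ and we are done. Let $\omega-\frac12<\gamma\le\omega$. Then $\gamma u\le Q\le\omega$, so that $Q(1-2u)=2Qv-Q\le2\omega v-\gamma u$. Moreover, $2\gamma D-Q=\gamma+(1-a)(\gamma-\omega)\le\gamma$. Since $D,\beta\in[\frac12,1]$, we infer that
\[
V\le2\omega v-\gamma u+1+(\gamma+\tfrac54)\tfrac v2=1-\gamma+(2\omega+\tfrac32\gamma+\tfrac58)v .
\]
The second identity in \eqref{identities} and $\omega\ge4$ now give
\[
\int vz^2\ge\frac{\omega-3/2}{7\omega/2+5/8}\ge\frac{20}{117}>\frac16 .
\]
By \eqref{bounds} and \eqref{Flower}, $F/D\ge\frac{15}4v-\frac12$. Hence $2\delta_j'\ge\frac58-\frac12>0$.
\end{proof}

\begin{lemma}\label{lem:low}
If $\omega\le1$ and $j\ge3$, then $\delta_j'<0$ at every zero of $\delta_j$ in $[0,1]$.
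\end{lemma}

\begin{proof}
Let $a$ be a zero. Since $h_j(0)\ge4$, we have $a>0$. We use $2a\phi=1-1/D$ and $\int z'^2=\int Qz^2$ in \eqref{HF}, and then $\int Qz^2/D=\int z'(z/D)'$. This gives
\[
a\delta_j'(a)=\omega-\int\frac{z'^2+Qz^2}{2D}=\omega-\int_0^\pi z_\theta\Big(\frac zp\Big)_\theta\,d\theta .
\]
Put $z=\sqrt p\,\eta$. Then $\int_0^\pi\eta^2d\theta=1$ and, since $|D_\theta|\le\frac12\le D$,
\begin{equation}\label{eta}
a\delta_j'(a)=\omega-\int_0^\pi\Big[\eta_\theta^2-\Big(\frac{D_\theta}{4D}\Big)^2\eta^2\Big]d\theta\le\frac{17}{16}-\int_0^\pi\eta_\theta^2\,d\theta .
\end{equation}

We claim that every nodal interval of $z$ has $\theta$-length at most $15\pi/16$. Suppose that a nodal interval $I$ is longer. As $z$ has at least two zeros in each $\theta$-period $\pi$, another nodal interval has $\theta$-length less than $\pi/16$, hence $t$-length less than $\sqrt2\pi/16$. By Sturm comparison, $\max Q>128$. Since $h\ge0$, we have $Q\ge u\max Q$, and so $Q>64$ on the set $\{\cos^2\theta\ge\frac12\}$. This set meets $I$ in at most two intervals, of total $\theta$-length greater than $7\pi/16$. One of them has $\theta$-length, hence also $t$-length, greater than $\pi/8$. By Sturm comparison $z$ vanishes in it, a contradiction.

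The Poincar\'e inequality on each nodal interval now yields $\int_0^\pi\eta_\theta^2\,d\theta\ge(16/15)^2>17/16$, and we conclude by \eqref{eta}.
\end{proof}

\begin{lemma}\label{lem:first}
Let $j\in\{1,2\}$. Put $\gamma_0=1$ if the eigenfunction of $h_j$ is even and $\gamma_0=3$ if it is odd, and assume $(\gamma,\omega)\ne(\gamma_0,1)$. Then $(\gamma_0-\gamma)\delta_j'>0$ at every zero of $\delta_j$ in $(0,1)$.
\end{lemma}

\begin{proof}
Let $z_0=W$ in the even case and $z_0=W'$ in the odd case, so that $z_0''+(1-a+\gamma_0au)z_0=0$. The eigenfunction $z$ has the same zeros as $z_0$. Hence $\zeta=z/z_0$ is smooth, even and $T$-periodic, and we may assume that $\zeta>0$. It satisfies
\[
(z_0^2\zeta')'=-\big[(1-a)(\omega-1)+a(\gamma-\gamma_0)u\big]z_0^2\zeta,\qquad\zeta'(0)=\zeta'(T/2)=0 .
\]
The right hand side has zero integral over $(0,T/2)$, where $u$ decreases from $1$ to $0$. If $\gamma=\gamma_0$ this forces $\omega=1$, which is excluded. If $\gamma>\gamma_0$, the bracket is decreasing and must change sign. Then $\omega<1$, and $z_0^2\zeta'$ first decreases and then increases, so that $\zeta'<0$ on $(0,T/2)$. Likewise, if $\gamma<\gamma_0$, then $\omega>1$ and $\zeta'>0$ on $(0,T/2)$.

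Let $F_0$ be the function $F$ with $(\gamma_0,1)$ in place of $(\gamma,\omega)$. In the even case $z_0^2=u$ and $F_0=\frac32-2u-\frac32\chi$. In the odd case $z_0^2=vD$ and $F_0=\frac32(1-4u-\chi)$. In both cases \eqref{calc} shows that $F_0z_0^2/D=\gamma_0(z_0^2\phi')'$. Integrating by parts in \eqref{identities}, we find
\[
2\delta_j'=\int\big[(\omega-1)(1+u)-2(\gamma-\gamma_0)u\big]\frac{z^2}D-4\gamma_0\int_0^{T/2}z_0^2\,\phi'\zeta\zeta' .
\]
Since $\phi'<0$ on $(0,T/2)$, both contributions have the sign of $\gamma_0-\gamma$.
\end{proof}

It remains to study $a=1$, where $W=\vartheta$. The role of the numbers $\tau_j$ is known from \cite{CW}. We include a proof because we need the numbering and the eigenfunctions.

\begin{lemma}\label{lem:ends}
The equation $\zeta''+\gamma\vartheta^2\zeta=0$ has a nontrivial $2T$-periodic solution if and only if $\gamma=\tau_L$ for some $L$. This solution is unique up to a factor and is a polynomial in $\vartheta,\vartheta'$. For all $j$, $\delta_j(1)$ has the sign of $\tau_j-\gamma$. If $\gamma=\tau_L$, then $\delta_L'(1)=\omega-\omega_L$. Finally, $\omega_1=1$, and $1<\omega_L<\tau_L$ for $L\ge3$.
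\end{lemma}

\begin{proof}
For $j\ge0$, put $f_j=\vartheta^j$ if $j\equiv0,1$ and $f_j=\vartheta^{j-2}\vartheta'$ if $j\equiv2,3\pmod4$. From $2\vartheta'^2=1-\vartheta^4$ we get
\begin{equation}\label{powers}
(\vartheta^j)''=\tau_{j-1}\vartheta^{j-2}-\tau_j\vartheta^{j+2}.
\end{equation}
This formula and its derivative give $-f_j''=\vartheta^2(\tau_jf_j-c_jf_{j-4})$ with constants $c_j$ that vanish for $j\le3$. So there is an eigenfunction $\zeta_j\in f_j+\mathrm{span}\{f_{j-4},f_{j-8},\dots\}$ for $\gamma=\tau_j$.

The $\zeta_j$ span the products of $1,\vartheta,\vartheta',\vartheta\vartheta'$ with the polynomials in $\vartheta^4$. These four factors realize the four possible parities about $0$ and $T/2$. They do not vanish on $(0,T/2)$, where $\vartheta^4$ is injective. By the Weierstrass theorem, the $\zeta_j$ are complete in $L^2((0,2T);\vartheta^2dt)$. Hence there are no further eigenfunctions, which proves the first two assertions.

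By min-max, each $h_j(1)$ is a continuous and strictly decreasing function of $\gamma\ge0$, nonnegative at $\gamma=0$ and tending to $-\infty$. So it has exactly one zero. These zeros are nondecreasing in $j$ and list the above eigenvalues with multiplicity. Thus $h_j(1)=\delta_j(1)$ vanishes at $\gamma=\tau_j$.

For $a=1$ and $h=0$ we have $2D=1+u$, $\beta=1/(1+u)$, $\chi=uv/(1+u)$ and $Q=\gamma u$. Substituting, we obtain
\[
\frac F{2D}+V=\omega-\frac14-\Big(2\gamma-\frac34\Big)u^2 .
\]
If $\gamma=\tau_L$, then \eqref{identities} and \eqref{omegaL} give $\delta_L'(1)=\omega-\omega_L$ for every $\omega>0$. For $L\ge3$, Lemma \ref{lem:low} with $\omega=1$ and Lemma \ref{lem:high} with $\omega=\tau_L$ yield $1<\omega_L<\tau_L$. By \eqref{powers}, $(j+1)\int\vartheta^{j+2}=(j-1)\int\vartheta^{j-2}$ for even $j\ge2$. With $\zeta_1=\vartheta$ this gives $\omega_1=1$, and with $\zeta_8$ proportional to $39\vartheta^8-42\vartheta^4+7$ it gives $\omega_8=132/13$.
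\end{proof}

\section{Proof of the linear stability/instability results}\label{sec:linear}

Let $\mathcal J=\{1,\dots,2L\}$ if $\gamma=\tau_L$, and $\mathcal J=\N$ otherwise. For $a\in(0,1)$, Proposition \ref{prop:ince} shows that $\delta_j(a)$ is strictly increasing in $j\in\mathcal J$. It also shows that the thresholds correspond to the zeros in $(0,1)$ of the $\delta_j$ with $j\in\mathcal J$. At any other $a$, the mode is linearly stable or exponentially unstable according to whether
\[
J(a)=\#\{j\in\mathcal J:\ \delta_j(a)<0\}
\]
is even or odd. By \eqref{rough}, all but finitely many $\delta_j$ are positive on $[0,1]$.

\begin{proof}[\textbf{Proof of Theorem \ref{th:general}, except for the first sentence of i)}]
Let $j\in\{2N-1,2N\}$. For $a=0$ we have $u=\cos^2t$, the eigenfunctions are multiples of $\cos Nt$ and $\sin Nt$, and $\delta_j(0)=N^2-\omega$. The integral $\int uz^2$ equals $\frac12$ if $N\ge2$, and $\frac34$ or $\frac14$ if $N=1$. So, if $\omega=N^2$, Lemma \ref{lem:identity} gives
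\begin{equation}\label{slopes}
\delta_1'(0)=\tfrac34(1-\gamma),\qquad\delta_2'(0)=\tfrac14(3-\gamma),\qquad\delta_j'(0)=\tfrac14(3N^2-2\gamma)\quad(N\ge2).
\end{equation}
These numbers are nonzero, by \eqref{standing} and because $\gamma$ is a rational square. Hence no $\delta_j$ vanishes identically. Being analytic on $[0,1]$, each has finitely many zeros. So there are finitely many thresholds, and $J$ is constant between them.

The same computation shows that $J(a)=J_0$ for small $a$. This number is odd only if $\omega=1$ and $1<\gamma<3$. By Lemma \ref{lem:ends}, $J(a)=J_\infty$ for $a$ near $1$ whenever $J_\infty$ is defined. Consequently, for $j\in\mathcal J$, the function $\delta_j$ has opposite signs near $0$ and near $1$ exactly when
\begin{equation}\label{between}
\min\{J_0,J_\infty\}<j\le\max\{J_0,J_\infty\}.
\end{equation}
Each such $j$ produces a threshold, and different $j$ produce different thresholds.
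\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:count}}]
Condition \eqref{H} means that $\gamma\le4$, or $\omega\ge\gamma$, or $\omega\le1$. If $\gamma=\tau_L$, then either $L=1$ and $\omega\ne1$, or $L\ge8$ and $\omega\notin(1,\tau_L)$. By Lemma \ref{lem:ends}, $\omega\ne\omega_L$, so that $J_\infty$ is defined.

\smallskip\noindent\emph{Step 1.} Each $\delta_j$ has at most one zero in $(0,1)$, and this zero is simple.

It suffices to show that $\delta_j'$ has one and the same strict sign at all the zeros. For $j\le2$ this is Lemma \ref{lem:first}. For $j\ge3$ it is Lemma \ref{lem:low} if $\omega\le1$, and Lemma \ref{lem:high} if $\omega\ge\max\{\gamma,4\}$. There remains the case $j\ge3$, $\gamma\le4$, $\omega<4$. The function $h_j(a)-4(1-a)$ is nonnegative at $a=0$. By Lemma \ref{lem:high} with $4$ in place of $\omega$, its derivative is positive at each of its zeros. So it is positive on $(0,1)$, and so is $\delta_j$.

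\smallskip\noindent\emph{Step 2.} The count.

By Step 1, a function $\delta_j$ with $j\in\mathcal J$ has exactly one zero in $(0,1)$ if \eqref{between} holds, and none otherwise. Thus there are exactly $|J_0-J_\infty|$ thresholds, and $J$ changes by one at each of them. This proves i) and ii).

\smallskip\noindent\emph{Step 3.} The validity of \eqref{H}.

Only finitely many $\Lambda_{n,k}$ are smaller than $\Lambda_{m,i}$. For $i=1$ it is enough to show that $\Lambda_{m,1}$ is nondecreasing in $m$. Inserting $f(y)\sin(mx)$ in the Rayleigh quotient, we see that $\Lambda_{m,1}$ is the minimum of $R_{m^2}(f)$ over the $f\in H^2(-l,l)$ with $\|f\|=1$, where $\|\cdot\|$ is the norm of $L^2(-l,l)$ and
\[
R_s(f)=s+\frac{\|f''\|^2}s+2(1-\sigma)\|f'\|^2-2\sigma\int_{-l}^lff''\,dy\qquad(s>0).
\]
Comparison with a constant function shows that a minimizer $f$ of $R_s$ satisfies $R_s(f)\le s$, hence $\|f''\|\le2\sigma s$. For $4\sigma^2s\le\tilde s\le s$ it follows that
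\[
R_{\tilde s}(f)-R_s(f)=(s-\tilde s)\Big(\frac{\|f''\|^2}{s\tilde s}-1\Big)\le0 .
\]
Since $4\sigma^2<1$, iteration shows that $\min R_s$ is nondecreasing in $s$.
\end{proof}

If $\omega=1$ and $1<\gamma<3$, then Theorem \ref{th:count} applies with $J_0=J_\infty=1$. This completes the proof of Theorem \ref{th:general}.

\begin{proof}[\textbf{Proof of Corollaries \ref{cor:bridge}, \ref{cor:beam} and of Remark \ref{rem:sharp}}]
If $\gamma<1$, then $J_\infty=0$ and $J_0=2(\lceil\sqrt\omega\,\rceil-1)$, which gives Corollary \ref{cor:bridge}.

For the beam with $0\le P<m^2<n^2$ we have $\omega\ge\gamma^2>\gamma$. In case i), $j\ge1$ and $\sqrt\omega>\tau_{2j}$. So $J_0$ is even and $J_0\ge2\tau_{2j}>2j=J_\infty$. In case ii), $\omega>\tau_L>\omega_L$, so that $J_\infty=L$.

Finally, let $\gamma=9$. For $\omega=4$, \eqref{slopes} shows that $\delta_4$ is negative somewhere in $(0,1)$. This persists for $\omega$ slightly below $4$, and then $\delta_4(0)>0$ and $\delta_4(1)>0$. So $\delta_4$ has at least two zeros. Since $J_0=2$ and $J_\infty=3$, the function $\delta_3$ has a zero as well.
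\end{proof}

\section{Proof of the orbital stability}\label{sec:orbital}

Here we prove Theorem \ref{th:orbital}. As in \cite{GhGo,Gh}, we apply Moser's twist theorem to a Poincar\'e map. We use it in the following standard form \cite[\S\S32--34]{SM}. Let $\Pi_a$ be an analytic family of area-preserving maps of the plane which fix the origin. Assume that for $a=a_0$ the multipliers have modulus one and are not roots of unity of order at most $4$, and that the first Birkhoff coefficient is nonzero. Then every neighborhood of the origin contains, for all $a$ close to $a_0$, an invariant curve of $\Pi_a$ which surrounds a neighborhood of the origin independent of $a$. We check the assumptions for small energy and propagate them by analyticity.

\smallskip\noindent\emph{Step 1.} The Poincar\'e map.

The energy level $E$ of \eqref{system} corresponds to the level
\[
\tfrac12W'^2+\tfrac1{2\gamma}Z'^2+\tfrac{1-a}2(W^2+rZ^2)+\tfrac a4(W^2+Z^2)^2=\tfrac12-\tfrac a4,\qquad r=\frac\omega\gamma,
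\]
of \eqref{scaled}. On this level and near the simple mode, let $\Pi_a$ send the value of $(Z,Z')$ at a zero of $W$ to its value at the next zero. By symmetry, $\Pi_a$ is odd and does not depend on the sign of $W'$. It preserves area. It is analytic in all its variables near $[0,1]\times\{0\}$, because $W'^2=1-a/2>0$ at the zeros of the simple mode. Its linear part $M_a=(m_{ij})$ is a monodromy matrix of \eqref{lame} with $h=(1-a)\omega$.

If the mode is exponentially unstable, the origin is a hyperbolic fixed point, and its unstable manifold rules out orbital stability. If Moser's theorem applies at $a_0$, the invariant curves confine the solutions on all the nearby energy levels, and the mode is orbitally stable. By Section \ref{sec:linear}, $|\tr M_a|=2$ for finitely many $a$ only. By Theorem \ref{th:general} i), we may therefore assume that $|\tr M_a|<2$ for small $a>0$. We must show that Moser's theorem applies at all but finitely many $a$ with $|\tr M_a|<2$.

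\smallskip\noindent\emph{Step 2.} An analytic function which detects the twist.

Let $\J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The cubic part of $M_a^{-1}\Pi_a$ is divergence free. So it equals $\J\nabla G_a$, where $G_a$ is a homogeneous quartic polynomial which is analytic in $a$. The number
\[
\Theta(a)=\big(m_{12}\partial_1^2+(m_{22}-m_{11})\partial_1\partial_2-m_{21}\partial_2^2\big)^2G_a
\]
is analytic in $a\in[0,1]$. It is invariant under linear symplectic changes of coordinates, since the operator in parentheses has coefficient matrix $-M_a\J$.

If $|\tr M_a|<2$, we choose such coordinates so that $M_a$ is a rotation by an angle $\lambda$. Then $\Theta(a)=\sin^2\lambda\,\Delta^2G_a$, which is $64\sin^2\lambda$ times the mean of $G_a$ on the unit circle. As $\Pi_a$ has no quadratic terms, this mean is a nonzero multiple of the first Birkhoff coefficient. Hence it suffices to prove that none of the analytic functions $\Theta$, $\tr M_a$ and $\tr M_a+1$ vanishes identically.

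\smallskip\noindent\emph{Step 3.} Expansion at small energy.

Put $A=a/(1-a)$ and denote by a dot the derivative with respect to $\sqrt{1-a}\,t$. Let $W=\sqrt{2I}\sin s$, $\dot W=\sqrt{2I}\cos s$ and $q=(Z,\dot Z/\sqrt\omega)$. The energy relation becomes
\[
I+\tfrac r2|q|^2+\tfrac A4(2I\sin^2s+q_1^2)^2=\tfrac12+\tfrac A4 .
\]
For small $A$ and $q$ we solve it for $I$ and obtain
\[
-I=\tfrac r2|q|^2-\tfrac12+\tfrac A4\Big[\big((1-r|q|^2)\sin^2s+q_1^2\big)^2-1\Big]+O(A^2).
\]
With $s$ as time, $dq/ds=c\,\J\nabla_q(-I)$, where $c=\gamma/\sqrt\omega$. In the coordinates $q$, the map $\Pi_a$ is the flow from $s=0$ to $s=\pi$. For $A=0$ the flow is the rotation $\mathcal R_s=\exp(s\sqrt\omega\,\J)$. Variation of constants gives
\[
\Pi_a(q)=\mathcal R_\pi\Big(q+\frac{cA}4\,\J\nabla(K_2+K_4)(q)+O(A^2)\Big),
\]
with an analytic remainder. Here, with $g(s,q)=(\mathcal R_sq)_1^2-r|q|^2\sin^2s$,
\[
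K_2(q)=2\int_0^\pi g\sin^2s\,ds,\qquad K_4(q)=\int_0^\pi g^2\,ds .
\]

For $q\ne0$, the function $g(\cdot,q)$ can vanish identically only if $\omega=r=1$, which \eqref{standing} excludes. So $K_4$ is positive definite. It follows that $G_a$ is definite for small $a>0$, a property which does not depend on the linear coordinates. Therefore $\Theta(a)\ne0$ for small $a>0$.

The mean of $K_2$ on the unit circle is $\frac\pi4(2-3r)$. Hence
\[
\tr M_a=2\cos(\pi\sqrt\omega)-\tfrac{\pi c}4(2-3r)\sin(\pi\sqrt\omega)\,A+O(A^2).
\]
If $\tr M_a$ were identically $0$ or $-1$, then $\sqrt\omega$ would be rational but not an integer, and $r$ would be $\frac23$. Then $\gamma=\frac32\omega$ would not be a rational square, a contradiction. \qed

\section{Proof of the dense instability and of the measure estimates}\label{sec:dense}

We need a bound for the width of the instability intervals which is uniform in $\gamma$ and $N$. The use of a recurrence between Fourier coefficients for this purpose goes back to Levy and Keller \cite{LK}. See \cite{MP} for the asymptotics as $a\to0$ with $\gamma$ and $N$ fixed.

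\begin{lemma}\label{lem:gap}
There is an absolute constant $h_*\ge16$ such that, if $a\in[0,1]$ and $h:=h_{2N}(a)\ge\max\{2\gamma,h_*\}$, then
\[
h_{2N}(a)-h_{2N-1}(a)\le(a/2)^{\sqrt h/5}.
\]
\end{lemma}

\begin{proof}
The letter $C$ denotes absolute constants. Let $z=\sum_{\nu\in\mathbb Z}c_\nu e^{\mathrm i\nu\theta}$ be the eigenfunction of $h$, normalized now by $\sum|c_\nu|^2=1$. It is annihilated by $\mathcal L=\partial_t^2+Q=D\partial_\theta^2+\frac12D_\theta\partial_\theta+Q$. Since $D=1-\frac a4+\frac a4\cos2\theta$, this means that
\begin{multline*}
\big[h+\tfrac{\gamma a}2-(1-\tfrac a4)\nu^2\big]c_\nu+\tfrac a8\big[2\gamma-(\nu-2)(\nu-1)\big]c_{\nu-2}\\
+\tfrac a8\big[2\gamma-(\nu+2)(\nu+1)\big]c_{\nu+2}=0 .
\end{multline*}
For $|\nu|\le\sqrt h/2$, the first bracket is at least $3h/4$ and the other two have modulus at most $h$. So $|c_\nu|\le\frac a3\max\{|c_{\nu-2}|,|c_{\nu+2}|\}$. By iteration,
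\[
|c_\nu|\le\varepsilon:=(a/3)^{\lfloor\sqrt h/4\rfloor}\qquad\text{for }|\nu|\le2 .
\]

The function $\tilde z=\sum\sgn(\nu)c_\nu e^{\mathrm i\nu\theta}$ has the parity opposite to that of $z$. By the recurrence, $\mathcal L\tilde z$ involves only the $c_\nu$ and the frequencies with $|\nu|\le2$. Hence $\|\mathcal L\tilde z\|\le Ch\varepsilon\|\tilde z\|$ in $L^2(0,2T)$. The operator $\mathcal L$ is self-adjoint on $2T$-periodic functions and preserves parity. So there is an eigenvalue $\tilde h$, with an eigenfunction of the parity of $\tilde z$, such that
\[
|\tilde h-h|\le Ch\varepsilon\le(a/2)^{\sqrt h/5}<1,
\]
provided that $h_*$ is large.

It remains to show that $\tilde h$ belongs to the same pair as $h$. We use the estimate which underlies Burdina's criterion (see \cite{GG}). Consider any eigenvalue which is at least $\gamma$, and let its eigenfunction $z$ have $N'$ zeros in $[0,T)$. The polar angle $\Psi$ of $(z',\sqrt Qz)$ increases by $N'\pi$ over a period and satisfies $\Psi'=\sqrt Q+\frac{Q'}{4Q}\sin2\Psi$. Therefore
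\[
\Big|\int\sqrt Q-N'\pi\Big|\le\frac12\log\frac{\max Q}{\min Q}\le\frac12\log2 .
\]
This applies to both $h$ and $\tilde h$. The two values of $\int\sqrt Q$ differ by at most $T/\sqrt h<\pi-\log2$, so the two values of $N'$ agree. Thus $\tilde h=h_{2N-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:dense}}]
By \eqref{a}, we may work with $a$ in place of $E$.

\smallskip\noindent\emph{Proof of i).} Here $\gamma$ is fixed, and $\omega\to\infty$ as $k\to\infty$. The function
\[
\rho(a)=\frac{\sqrt{1-a}\,T}\pi=\frac1\pi\int_0^\pi\Big(1+\frac a{1-a}\,\frac{1+\cos^2\theta}2\Big)^{-1/2}d\theta
\]
is strictly decreasing. Given $0<a_1<a_2<1$, for every large $k$ there is therefore an integer $N$ with
\[
\rho(a_2)\sqrt{\omega+\gamma/(1-a_2)}<N<\rho(a_1)\sqrt\omega .
\]
By \eqref{rough}, $\delta_{2N-1}+\delta_{2N}$ is negative at $a_1$ and positive at $a_2$. At a zero of this sum, Proposition \ref{prop:ince} gives $\delta_{2N-1}<0<\delta_{2N}$, that is, exponential instability. So, for every $k_0$, the set of $a$ at which exponential instability holds for some torsional $w_{nk}$ with $k\ge k_0$ is dense. It is clearly open, and the intersection over $k_0$ is residual. The orbital instability follows from Theorem \ref{th:orbital}, since the solutions of \eqref{system} solve \eqref{plate}.

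\smallskip\noindent\emph{Proof of ii).} For $b\in(0,1)$, let $B_{n,k}(b)$ be the set of $a\in(0,b]$ at which the mode is not $(n,k)$ linearly stable. We claim that
\begin{equation}\label{measure}
(1-b)\omega\ge\max\{2\gamma,h_*\}\quad\Longrightarrow\quad|B_{n,k}(b)|\le\frac{2\sqrt\omega}{1-b}\Big(\frac b2\Big)^{\sqrt{(1-b)\omega}/5}.
\end{equation}
The set $B_{n,k}(b)$ is covered by the sets $X_N=\{a\in[0,b]:\delta_{2N-1}(a)\le0\le\delta_{2N}(a)\}$. By \eqref{rough}, $X_N$ is empty unless $N\le2\sqrt\omega$. Suppose that $X_N\neq\emptyset$, and put $a_-=\min X_N$ and $\tilde\omega(a)=h_{2N}(a)/(1-a)$. Wherever $\tilde\omega(a)\ge\omega$, we apply \eqref{identities} and \eqref{Flower} with $\tilde\omega(a)$ in place of $\omega$ and get
\[
(1-a)\tilde\omega'=h_{2N}'+\tilde\omega\ge\tfrac12(\tilde\omega-\tfrac12)\ge1 .
\]
Since $\tilde\omega(a_-)\ge\omega$, it follows that $\tilde\omega(a)\ge\omega+a-a_-$ on $[a_-,1)$. Hence, for $a\in X_N$,
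\[
a-a_-\le\tilde\omega(a)-\omega\le\frac{h_{2N}(a)-h_{2N-1}(a)}{1-b},\qquad h_{2N}(a)\ge(1-b)\omega .
\]
Lemma \ref{lem:gap} now gives \eqref{measure}.

Both $\omega$ and $\omega/\gamma=(\Lambda_{n,k}-P)/\mu$ tend to infinity along the pairs $(n,k)$. So, for fixed $b$, the assumption in \eqref{measure} fails for finitely many pairs only. Since $P<\Lambda_{1,1}$, we have $\omega\ge c\,n^2\Lambda_{n,k}$ with $c>0$ independent of $(n,k)$. The quadratic form of $\Delta^2$ controls the $H^1(\Omega)$-norm \cite[Lemma 4.1]{FG}. By min-max and comparison with the Neumann Laplacian on $\Omega$, the number of pairs with $\omega\le R$ is therefore $O(R)$. Consequently $\sum_{n,k}|B_{n,k}(b)|<\infty$ for every $b<1$, and ii) follows from the Borel--Cantelli lemma.

\smallskip\noindent\emph{Proof of iii).} The set $\mathcal S$ is nowhere dense by i). Fix $s>0$. All but finitely many pairs satisfy $\omega/2\ge\max\{2\gamma,h_*,25s^2\}$. For $b\le\frac12$, \eqref{measure} bounds the sum of $|B_{n,k}(b)|$ over these pairs by
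\[
4b^s\sum_{n,k}\sqrt\omega\;2^{-\sqrt{\omega/2}/5}\le Cb^s,
\]
with $C$ independent of $b$. For each of the finitely many remaining pairs $(n,k)\ne(m,i)$, the set $B_{n,k}(b)$ is empty for small $b$, by Theorem \ref{th:general} i). As $a$ and $E$ are comparable near $0$, the estimate follows.

Finally, let $i=1$, $n\ge m$ and $(n,k)\ne(m,1)$. If $n=m$, then $\Lambda_{m,k}>\Lambda_{m,1}$. If $n>m$, then $\Lambda_{n,k}\ge\Lambda_{m,1}$ by Step 3 in the proof of Theorem \ref{th:count}. In both cases $\omega>1$, so the assumption of iii) holds.
\end{proof}

\end{document}
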